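# A short proof of soundness and adequacy for the stochastic λ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the soundness and adequacy theorem of Azevedo de Amorim, Kozen, Mardare, Panangaden and Roberts. For soundness, we interpret a whole derivation in its final environment. For adequacy, we prove one inclusion by induction on terms and apply it twice, first to the recursive environment and then to the program. The proof also closes a gap in the published adequacy argument.

## 1. Previous work and what is new

The main theorem of [1] (Theorem 18) concerns the untyped call-by-value λ-calculus with probabilistic choice and recursive environments. It says that big-step evaluation agrees with a graph-model semantics on every stream of coin tosses.

The proof in [1] is the only one I know. It introduces mixed syntactic and semantic environments and uses five preparatory lemmas (10 and 12–15). Its adequacy half is incomplete. In the case of an application $MN$, it applies the induction hypothesis to the body of the value of $M$, which need not be smaller than $MN$. Section 6 gives a model in which every semantic fact used by that argument holds and adequacy fails.

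For related calculi, adequacy is usually proved by Tait's computability method [2, 3], which Pitts [4] developed for recursively defined domains. The simplest close relative I know is Siek's proof [5] for an elementary call-by-value model. It uses a logical relation indexed by finite elements and a second relation between environments. It treats neither coins nor recursive environments. For recursive heaps under lazy evaluation, Launchbury [6] and Nakata and Hasegawa [7] pass through a revised operational semantics and an additional, resource-bounded denotational semantics.

This paper gives a complete proof of the theorem of [1], at full strength, with two lemmas. There are two simplifications.

1. **Soundness uses a single semantic environment.** The final environment of a run satisfies every binding made during the run. Mixed environments, and the transport of denotations between intermediate environments, are therefore unnecessary.
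2. **Adequacy is a single inclusion.** Each syntactic environment $\sigma$ determines a semantic environment $\hat\sigma$ that records how its functions actually behave. One inclusion about $\hat\sigma$ handles both recursion and termination. It needs no relation between environments, no translation into closures, and no appeal to soundness.

The definition of $\hat\sigma$ is a computability predicate in Tait's sense. It is indexed by finite elements as in [5], and it quantifies over extensions as Kripke logical relations do. I claim no novelty for those ideas. No result of [1] is used. The only outside facts used are the compactness of Cantor space and the tube lemma.

## 2. Definitions and statement

### Evaluation

Terms, taken up to renaming of bound variables, are

$$M,N,K ::= x\mid \lambda x.K\mid MN\mid M\oplus N .$$

There are countably infinitely many variables. The letters $u,v$ denote abstractions, and $K[y/x]$ is capture-avoiding renaming.

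A *capsule environment* $\sigma$ is a finite map from variables to abstractions whose free variables lie in $\operatorname{dom}\sigma$. Cycles are allowed. A *capsule* [8] is a pair $\langle M,\sigma\rangle$ with $\mathrm{FV}(M)\subseteq\operatorname{dom}\sigma$. We write $\sigma\subseteq\tau$ when the capsule environment $\tau$ extends $\sigma$.

For a stream $\alpha\in2^\omega$ and $i\in\{0,1,2\}$, let $\alpha_i$ be the substream at the positions congruent to $i$ modulo 3. Write $w\prec\alpha$ when the finite word $w$ is a prefix of $\alpha$. Evaluation is defined by the following rules:

$$\langle x,\sigma\rangle\Downarrow_\alpha\langle\sigma(x),\sigma\rangle
\qquad\qquad
\langle v,\sigma\rangle\Downarrow_\alpha\langle v,\sigma\rangle$$

$$\frac{\langle M,\sigma\rangle\Downarrow_\alpha\langle v,\tau\rangle}{\langle M\oplus N,\sigma\rangle\Downarrow_{0\alpha}\langle v,\tau\rangle}
\qquad\qquad
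\frac{\langle N,\sigma\rangle\Downarrow_\alpha\langle v,\tau\rangle}{\langle M\oplus N,\sigma\rangle\Downarrow_{1\alpha}\langle v,\tau\rangle}$$

$$\frac{\langle M,\sigma\rangle\Downarrow_{\alpha_0}\langle\lambda x.K,\sigma_0\rangle\qquad
\langle N,\sigma_0\rangle\Downarrow_{\alpha_2}\langle u,\sigma_1\rangle\qquad
\langle K[y/x],\sigma_1[u/y]\rangle\Downarrow_{\alpha_1}\langle v,\tau\rangle}
{\langle MN,\sigma\rangle\Downarrow_\alpha\langle v,\tau\rangle}$$

In the last rule $y\notin\operatorname{dom}\sigma_1$, so environments only grow during a derivation. A capsule *converges on* $\alpha$ if it evaluates to some result with the coins $\alpha$.

### The model

The set $Q$ of *tokens* is generated inductively. It contains an atom $*$ (written $\emptyset$ in [1]) and every triple $(w,c,q)$ with $w\in2^*$, $c\subseteq Q$ finite, and $q\in Q$. Put $\mathrm{Val}=\mathcal P(Q)$. For $a,b\in\mathrm{Val}$ and $f:2^\omega\to\mathrm{Val}\to\mathrm{Val}$, define

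$$\begin{aligned}
\operatorname{fun}a\,\beta\,b&=\{q:(w,c,q)\in a\text{ for some }w\prec\beta\text{ and finite }c\subseteq b\},\\
\operatorname{lam}f&=\{*\}\cup\{(w,c,q):q\in f\,\beta\,c\text{ for all }\beta\succ w\}.
\end{aligned}$$

A *semantic environment* $e$ maps variables to $\mathrm{Val}$. These are ordered by pointwise inclusion, with least element $\bot$. The denotation of a term is given by

$$\begin{aligned}
[\![x]\!]\,e\,\alpha&=e(x),\\
[\![M\oplus N]\!]\,e\,(0\alpha)&=[\![M]\!]\,e\,\alpha,\qquad [\![M\oplus N]\!]\,e\,(1\alpha)=[\![N]\!]\,e\,\alpha,\\
[\![MN]\!]\,e\,\alpha&=\operatorname{fun}\,([\![M]\!]\,e\,\alpha_0)\;\alpha_1\;([\![N]\!]\,e\,\alpha_2),\\
[\![\lambda x.K]\!]\,e\,\alpha&=\{*\}\cup\{(w,c,q):c\ne\emptyset,\ q\in[\![K]\!]\,e[c/x]\,\beta\text{ for all }\beta\succ w\}.
\end{aligned}$$

The last clause is $\operatorname{lam}(\lambda\beta b.\,[\![K]\!]\,e[b/x]\,\beta)$ written out. As in [1], this function is read strictly, so that it sends $b=\emptyset$ to $\emptyset$. The clause does not depend on $\alpha$, so for abstractions we write simply $[\![v]\!]\,e$.

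The clauses use a variable only to look up or rebind its value. Hence, by structural induction, $[\![M]\!]\,e\,\alpha$ depends on $e$ only at $\mathrm{FV}(M)$, and

$$[\![K[y/x]]\!]\,e\,\alpha=[\![K]\!]\,e[e(y)/x]\,\alpha. \tag{1}$$

Finally, $\sigma^*$ is the least fixed point of the operator $P_\sigma$ defined by $P_\sigma(e)(x)=[\![\sigma(x)]\!]\,e$ for $x\in\operatorname{dom}\sigma$, and $P_\sigma(e)(x)=\emptyset$ otherwise.

### The theorem

**Theorem.** *Let $\langle M,\sigma\rangle$ be a capsule and let $\alpha\in2^\omega$.*

*(i) (Soundness.) If $\langle M,\sigma\rangle\Downarrow_\alpha\langle\lambda x.N,\tau\rangle$, then for every $\gamma$,*

$$[\![M]\!]\,\sigma^*\alpha=[\![\lambda x.N]\!]\,\tau^*\gamma=\operatorname{lam}(\lambda\beta b.\,[\![N]\!]\,\tau^*[b/x]\,\beta).$$

*(ii) (Adequacy.) If $[\![M]\!]\,\sigma^*\alpha\neq\emptyset$, then $\langle M,\sigma\rangle$ converges on $\alpha$.*

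Part (ii) of [1, Theorem 18] assumes that $[\![M]\!]\,\sigma^*\alpha=\operatorname{lam}f$ for some continuous $f$. That is a special case, since $*\in\operatorname{lam}f$. For the same reason, the theorem gives [1, Corollary 19]: a capsule diverges on exactly those streams where its denotation is empty.

**Conventions.** The printed definitions in [1] have three slips, which are repaired above.

- The axiom for abstractions is used in the proof but omitted from the rules.
- The printed application rule exchanges $\alpha_1$ and $\alpha_2$ relative to the denotation and the proof.
- The rules and the denotation select opposite branches of $\oplus$.

In the last two cases, either consistent convention works with the proof below.

As in the proof in [1], the rules act on representatives of capsules. Renaming the variables of a capsule does not change its denotation. By (3) below, neither does garbage collection.

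## 3. Continuity

Give semantic environments the topology generated by the sets $\{e:q\in e(x)\}$, and give $2^\omega$ the Cantor topology.

**Lemma 1.** *For all $M$ and $q$, the condition $q\in[\![M]\!]\,e\,\alpha$ is open in $(e,\alpha)$.*

*Proof.* Use induction on $M$. The cases of variables and choices are immediate.

For $MN$, the condition is a union, over $w$ and finite $c$, of the finite conjunctions

$$w\prec\alpha_1,\qquad (w,c,q)\in[\![M]\!]\,e\,\alpha_0,\qquad c\subseteq[\![N]\!]\,e\,\alpha_2 .$$

These are open by induction, since the maps $\alpha\mapsto\alpha_i$ are continuous.

For $\lambda x.K$, the condition is constant unless $q=(w,c,r)$ with $c\neq\emptyset$. In that case it says that $r\in[\![K]\!]\,e[c/x]\,\beta$, which is open in $(e,\beta)$, holds for all $\beta$ in the compact set $\{\beta:w\prec\beta\}$. Universal quantification over a compact set preserves openness, by the tube lemma. ∎

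Thus any membership $q\in[\![M]\!]\,e\,\alpha$ is guaranteed by a finite prefix of $\alpha$ together with finitely many memberships $p\in e(x)$. In particular, denotations are monotone in $e$ and preserve increasing unions. We record two consequences.

**The β-law.** For $b\ne\emptyset$,

$$\operatorname{fun}\,([\![\lambda x.K]\!]\,e)\;\beta\;b=[\![K]\!]\,e[b/x]\,\beta. \tag{2}$$

The inclusion $\subseteq$ is monotonicity. Conversely, if $q$ lies in the right side, Lemma 1 gives $w\prec\beta$ and a finite $c\subseteq b$ such that $q\in[\![K]\!]\,e[c/x]\,\gamma$ for all $\gamma\succ w$. Enlarge $c$ within $b$ so that it is nonempty. Then $(w,c,q)$ witnesses that $q$ lies in the left side.

**Fixed points.** Since $P_\sigma$ is monotone and preserves increasing unions, $\sigma^*=\bigcup_nP_\sigma^n(\bot)$. It follows that

$$\sigma\subseteq\tau\ \Longrightarrow\ \sigma^*\text{ and }\tau^*\text{ agree on }\operatorname{dom}\sigma, \tag{3}$$

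$$P_\sigma(e)\subseteq e\ \Longrightarrow\ \sigma^*\subseteq e. \tag{4}$$

Both statements hold for the $n$-th iterates by induction on $n$. For (3), use $\mathrm{FV}(\sigma(x))\subseteq\operatorname{dom}\sigma$. For (4), use monotonicity.

## 4. Soundness

Fix a derivation with final environment $\tau$, and put $e=\tau^*$. Every environment in the derivation is contained in $\tau$. So $e(y)=[\![u]\!]\,e$ for every binding $y\mapsto u$ that occurs anywhere in the derivation.

We show by induction that every judgement $\langle L,\rho\rangle\Downarrow_\beta\langle v,\rho'\rangle$ in the derivation satisfies

$$[\![L]\!]\,e\,\beta=[\![v]\!]\,e .$$

For a variable, this is the equation just noted. For an abstraction it is trivial, and for a choice it is the induction hypothesis. For an application, name the intermediate results $\lambda x.K$ and $u$, and the fresh variable $y$, as in the rule. Then

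$$\begin{aligned}
[\![L]\!]\,e\,\beta
&=\operatorname{fun}\,([\![\lambda x.K]\!]\,e)\;\beta_1\;([\![u]\!]\,e)&&\text{by the first two premises}\\
&=[\![K]\!]\,e[e(y)/x]\,\beta_1&&\text{by (2), since }e(y)=[\![u]\!]\,e\ni *\\
&=[\![v]\!]\,e&&\text{by (1) and the third premise.}
\end{aligned}$$

At the root we obtain $[\![M]\!]\,\tau^*\alpha=[\![\lambda x.N]\!]\,\tau^*$. By (3), the left side equals $[\![M]\!]\,\sigma^*\alpha$. The remaining equality in (i) is the definition of the denotation of an abstraction. ∎

## 5. Adequacy

We only need to produce one derivation. So in this section the fresh variable is always the first one outside the domain, in a fixed enumeration. The rules then determine at most one result for each capsule and stream.

We define the *behaviour* $B(v,\sigma)\subseteq Q$ of a capsule $\langle v,\sigma\rangle$. Two abbreviations are used:

- $\hat\sigma(x)=B(\sigma(x),\sigma)$ if $x\in\operatorname{dom}\sigma$, and $\hat\sigma(x)=\emptyset$ otherwise.
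- $O(M,\sigma,\alpha)=B(v,\tau)$ if $\langle M,\sigma\rangle\Downarrow_\alpha\langle v,\tau\rangle$, and $O(M,\sigma,\alpha)=\emptyset$ if there is no result.

**Definition.** The set $B(\lambda x.K,\sigma)$ contains $*$. It contains $(w,c,q)$ exactly when $c\neq\emptyset$ and, for all $\tau\supseteq\sigma$, $y\in\operatorname{dom}\tau$ and $\beta\succ w$,

$$c\subseteq\hat\tau(y)\ \Longrightarrow\ q\in O(K[y/x],\tau,\beta). \tag{5}$$

Membership of $(w,c,q)$ refers only to membership of $q$ and of the elements of $c$. So this is a definition by recursion on tokens, made for all capsules at once.

If $\sigma\subseteq\tau$, every extension of $\tau$ extends $\sigma$. Therefore

$$\sigma\subseteq\tau\ \Longrightarrow\ B(v,\sigma)\subseteq B(v,\tau)\ \text{ and }\ \hat\sigma\subseteq\hat\tau. \tag{6}$$

**Lemma 2.** *For every capsule $\langle L,\sigma\rangle$ and every stream $\alpha$,*

$$[\![L]\!]\,\hat\sigma\,\alpha\subseteq O(L,\sigma,\alpha).$$

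*Proof.* Use induction on the size of $L$, for all $\sigma$ and $\alpha$ at once. Renaming a variable preserves size.

*Variable $x$.* Both sides equal $\hat\sigma(x)$.

*Choice.* Both sides select the same branch and discard the first bit. Apply the induction hypothesis.

*Abstraction $\lambda x.K$.* The right side is $B(\lambda x.K,\sigma)$, which contains $*$. Let $(w,c,q)$ lie in the left side, so that $c\ne\emptyset$. To check (5), let $\tau\supseteq\sigma$, $y\in\operatorname{dom}\tau$, $\beta\succ w$ and $c\subseteq\hat\tau(y)$. Then

$$q\in[\![K]\!]\,\hat\sigma[c/x]\,\beta\ \subseteq\ [\![K]\!]\,\hat\tau[\hat\tau(y)/x]\,\beta\ =\ [\![K[y/x]]\!]\,\hat\tau\,\beta\ \subseteq\ O(K[y/x],\tau,\beta).$$

The three steps use monotonicity with (6), then (1), then the induction hypothesis.

*Application $MN$.* Let $q$ lie in the left side. There are $w\prec\alpha_1$ and $c\subseteq[\![N]\!]\,\hat\sigma\,\alpha_2$ with $(w,c,q)\in[\![M]\!]\,\hat\sigma\,\alpha_0$. By the induction hypothesis for $M$,

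$$\langle M,\sigma\rangle\Downarrow_{\alpha_0}\langle\lambda x.K,\sigma_0\rangle\quad\text{with}\quad(w,c,q)\in B(\lambda x.K,\sigma_0).$$

In particular $c\neq\emptyset$. By (6) and the induction hypothesis for $N$, we have $c\subseteq[\![N]\!]\,\hat\sigma_0\,\alpha_2\subseteq O(N,\sigma_0,\alpha_2)$. Hence

$$\langle N,\sigma_0\rangle\Downarrow_{\alpha_2}\langle u,\sigma_1\rangle\quad\text{with}\quad c\subseteq B(u,\sigma_1).$$

Let $y$ be the fresh variable for $\sigma_1$, and put $\tau=\sigma_1[u/y]$. Then $\tau\supseteq\sigma_0$, and $c\subseteq B(u,\tau)=\hat\tau(y)$ by (6). So (5) gives $q\in O(K[y/x],\tau,\alpha_1)$. By the application rule, this set is $O(MN,\sigma,\alpha)$. ∎

*Proof of (ii).* First apply Lemma 2 to each abstraction $\sigma(x)$:

$$[\![\sigma(x)]\!]\,\hat\sigma\subseteq B(\sigma(x),\sigma)=\hat\sigma(x).$$

This says that $P_\sigma(\hat\sigma)\subseteq\hat\sigma$, so $\sigma^*\subseteq\hat\sigma$ by (4). Now apply Lemma 2 to $M$:

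$$\emptyset\neq[\![M]\!]\,\sigma^*\alpha\ \subseteq\ [\![M]\!]\,\hat\sigma\,\alpha\ \subseteq\ O(M,\sigma,\alpha).$$

By the definition of $O$, the capsule converges on $\alpha$. ∎

This completes the proof of the theorem.

## 6. Why the published induction does not suffice

This section is not needed for the proof. It shows that the gap in [1] is a missing ingredient, and cannot be closed by reordering that argument.

The argument for (ii) in [1] uses these facts about the model:

- the semantic clauses, including the strictness of abstractions;
- $\operatorname{fun}\circ\operatorname{lam}=\mathrm{id}$ on continuous functions, $\operatorname{fun}\emptyset\,\beta\,b=\emptyset$, and $\operatorname{lam}f\ne\emptyset$;
- the environment lemmas and soundness.

None of them depends on tokens being well founded.

Build $Q'$ like $Q$, but start from two atoms $*$ and $p$, and let $p$ itself serve as the triple $(\varepsilon,\{p\},*)$, where $\varepsilon$ is the empty word. Every token other than $*$ is still a triple in exactly one way. So the definitions, Sections 3 and 4, and all the facts just listed hold for $\mathcal P(Q')$ with unchanged proofs.

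**Proposition.** *In $\mathcal P(Q')$, there is a closed term that diverges on every stream and whose denotation is $\operatorname{lam}f$ for a continuous $f$.*

*Proof.* Let $\delta=\lambda x.xx$ and $I=\lambda x.x$. For all $\beta$ we have $*\in\operatorname{fun}\{p\}\,\beta\,\{p\}$. Hence $p=(\varepsilon,\{p\},*)\in[\![\delta]\!]\,e$, and so $*\in[\![\delta\delta]\!]\,e\,\alpha$. By (2),

$$[\![(\lambda z.I)(\delta\delta)]\!]\,e\,\alpha=[\![I]\!]\,e=\operatorname{lam}(\lambda\beta b.\,b).$$

An evaluation of this term would contain an evaluation of $\delta\delta$, and hence one of $yy$ with $y$ bound to $\delta$. Every evaluation of that form has a premise of the same form. So no finite derivation exists. ∎

Circular tokens are a classical device [9], and Plotkin [10] studies other sound but inadequate models.

There is an informal remark in [1] that an expression whose unfolding does not terminate is given the bottom value. But the semantic clauses already assign a set to every term. That this set is empty when the unfolding does not terminate is the assertion to be proved, and it is false in $\mathcal P(Q')$.

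Every proof of (ii) must therefore use a property that separates $Q$ from $Q'$. The proof above does so exactly once, in the recursion that defines $B$.
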